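\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\xb{\mathbf{x}}\def\yb{\mathbf{y}}\def\zb{\mathbf{z}}
\def\ab{\mathbf{a}}\def\bb{\mathbf{b}}\def\vb{\mathbf{v}}
\def\pb{\mathbf{p}}\def\eb{\mathbf{e}}\def\fb{\mathbf{f}}\def\qb{\mathbf{q}}
\def\Ab{\mathbf{A}}\def\Eb{\mathbf{E}}\def\Hb{\mathbf{H}}\def\Ib{\mathbf{I}}
\def\Jb{\mathbf{J}}\def\Mb{\mathbf{M}}\def\Ob{\mathbf{O}}\def\Qb{\mathbf{Q}}
\def\Am{\mathcal{A}}\def\Qm{\mathcal{Q}}\def\Wm{\mathcal{W}}\def\Dm{\mathcal{D}}
\def\Ebb{\mathbb{E}}\def\Rbb{\mathbb{R}}\def\Zbb{\mathbb{Z}}
\def\Cov{\mathsf{Cov}}\def\tr{\operatorname{tr}}
\def\Cc{C_{\text{COMP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Compute-and-Forward in Large Networks: The Computation Capacity under Power-Law Path Loss}
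\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compute-and-forward relay removes the channel noise by decoding a function of the transmitted messages. In a network of fixed size, this strategy attains the full degrees of freedom for almost all channel gains. This paper determines, up to a constant factor, what it attains in a large planar network with power-law path loss. For every choice of real gains within a constant factor of the power law, the computation rate per transmitter is bounded independently of the power $P$, essentially until the longest link in the network rises above the noise. The bound holds for arbitrary codes and arbitrary functions, with the gains known everywhere, and the power threshold has the best possible exponent. With $D$ frequency bands and random phases, the computation capacity per transmitter is of order $\min\{\log(1+P),\log\log(16D)\}$. Compress-and-forward attains $\frac12\log P-O(1)$ over the same channels, so compute-and-forward does not approximate the capacity of such networks to within any constant factor. The proof rests on a dimension-free inequality showing that many weak codewords act as noise, whatever their algebraic structure.
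\end{abstract}

\begin{IEEEkeywords}
Compute-and-forward, computation capacity, structured codes, outer bounds, path loss, channel diversity, Fisher information.
\end{IEEEkeywords}

\section{Introduction}

A relay in a wireless network hears a noisy weighted sum of everything that is transmitted. It can deal with this observation in two ways.

\begin{itemize}
\item \textit{Describe it.} The relay quantizes what it hears and leaves the decoding to others. For a single destination, this comes within a bounded number of bits per node of the capacity of any additive white Gaussian noise (AWGN) network \cite{adt,nnc}. The price is that noise travels with the data.
\item \textit{Decode something from it.} The relay recovers a function of the messages exactly. Classically, the function is one message. Nazer and Gastpar \cite{ng} showed that lattice codes let the relay decode a linear equation instead, so that interfering signals contribute to the result. They called this compute-and-forward.
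\end{itemize}

The paper \cite{ng} closes with two problems. One is to find outer bounds that account for algebraic structure. The other is to decide whether compute-and-forward can closely approximate the capacity of an AWGN network. The evidence on the second problem has been encouraging. With suitable codes and functions, the strategy attains the full degrees of freedom for almost all gains \cite{nw}, and over fading channels it comes within a gap of capacity that does not depend on the power \cite{nnw}. These results fix the network and let the power or the number of fading states grow. A large deployed network is in a different regime: each relay has interferers at every strength, down to and below the noise.

In this paper, we show that the gains of structure are bounded in that regime. If the gains follow a power law, then no choice of codebooks and functions gives more than a constant rate per transmitter, even though the cut-set bound grows without limit. Frequency diversity raises the ceiling, but only doubly logarithmically.

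The mechanism is an avalanche. Distant transmitters are individually below the noise and collectively far above it, so they raise the noise floor. This puts a nearer group of transmitters below the floor, and they raise it again. The process stops only at the relay's close neighbors.

For Gaussian codebooks this picture is familiar. For general codes there are three obstacles. First, the blocklength is much larger than the number of interferers, and a sum of lattice codewords is again a lattice point, so the usual central limit theorems do not apply. Second, transmitters may use different subspaces, power levels and duty cycles. Third, the decoded function may depend on the distant messages, in which case their codewords are not noise at all. Sections \ref{s:weak} and \ref{s:upper} remove these obstacles.

\subsection{Related Work}

The upper bound in \cite[Theorem 14]{ng} is the capacity of a single link without interference. Niesen and Whiting \cite{nw} showed that the lattice scheme of \cite{ng} loses degrees of freedom for almost all gains; see also \cite{oen}. They also showed that other codes and functions avoid this loss when the transmitters know the channel. We use their general definition of computation capacity. Other uses of transmitter channel knowledge appear in \cite{nnw,zg}. To our knowledge, the published upper bounds on this general computation capacity are of cut-set type.

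Interference alignment is the special case in which each relay decodes one message. It gives every user half of its interference-free degrees of freedom over varying channels \cite{cj} and over almost all constant channels \cite{real}. Ergodic alignment \cite{ergodic} and alignment over very wide bands \cite{gty} obtain comparable gains at finite power. Etkin and Ordentlich \cite{eo} proved a converse for rational gains by additive combinatorics. Bresler and Tse \cite{bt} and Li and \"Ozg\"ur \cite{lo} bounded the diversity that vector space schemes need. Our bounds apply to all codes.

Distant interference is routinely modeled as Gaussian noise. Baccelli, El Gamal, and Tse \cite{bet} analyzed large networks under a restriction to Gaussian point-to-point codes. Lozano, Heath, and Andrews \cite{lha} showed that spectral efficiency saturates when the channel varies and must be learned. In our setting the channel is fixed and perfectly known, and the codes may be designed for it.

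Several ingredients of the proof have precedents. Hochman's inverse theorem \cite{hochman} says that if adding a signal barely increases entropy, then the other summand is already smooth at the scales and in the directions where the signal is random. Its constants depend on the dimension. Lemma \ref{l:one} is a statement of this kind that is uniform in the dimension. We use the submodularity of the entropy of sums \cite{kv,km} and the relation between mutual information and estimation error \cite{gsv,pv}. Averaging over the quality of a Gaussian side observation is the pinning argument of stochastic localization \cite{em}. The variational choice in Lemma \ref{l:balance} is modeled on isotropic position arguments such as Forster's \cite{forster}.

\subsection{Summary of Paper Results}

\begin{itemize}
\item Theorem \ref{t:real} bounds the computation capacity of every real-valued network with power-law path loss. Example \ref{ex:sharp} shows that its power threshold has the right exponent.
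\item Theorem \ref{t:complex} is the corresponding bound for complex-valued channels with $D$ frequency bands.
\item Theorem \ref{t:ach} gives achievable rates that match both bounds up to a constant factor below the threshold.
\item Theorem \ref{t:mimo} applies the bound to a distributed multiple-input multiple-output (MIMO) receiver, where compute-and-forward falls short of capacity by an unbounded factor.
\end{itemize}

\section{Problem Statement}

Logarithms are natural, and rates are in nats per real dimension. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms, and $\preceq$ is the positive semidefinite order. A set used as a subscript denotes a tuple, as in $\xb_\Wm=(\xb_\ell)_{\ell\in\Wm}$.

\subsection{Real-Valued Channels}

\begin{definition}[Network]
Fix a path loss exponent $\alpha>2$ and a constant $\kappa\ge1$. There are $L=N^2$ transmitters and $L$ relays, one of each at every site of $\{1,\dots,N\}^2$. Writing $|\cdot|$ for the maximum norm on $\Zbb^2$, the power gain from transmitter $\ell$ to relay $m$ is any number with
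\begin{align}
\kappa^{-1}(1+|m-\ell|)^{-\alpha}\le g_{m\ell}\le(1+|m-\ell|)^{-\alpha}. \label{e:gains}
\end{align}
We put $\zeta=\sum_{\ell\in\Zbb^2}(1+|\ell|)^{-\alpha}<\infty$.
\end{definition}

\begin{remark}
After rescaling the power, the factor $\kappa$ allows each node to sit anywhere in its unit cell. It also allows bounded shadowing.
\end{remark}

\begin{definition}[Channel Model]
Over a block of $n$ real dimensions, relay $m$ observes
\begin{align}
\yb_m=\sum_\ell\Hb_{m\ell}\xb_\ell+\zb_m,\qquad \Hb_{m\ell}=\sqrt{g_{m\ell}}\,\Ob_{m\ell}, \label{e:channel}
\end{align}
where the $\zb_m\sim\mathcal N(\mathbf 0,\Ib)$ are independent and $\|\xb_\ell\|^2\le nP$. In the real-valued model, $\Ob_{m\ell}=\pm\Ib$ with arbitrary signs.
\end{definition}

\begin{definition}[Computation Code]
Transmitter $\ell$ has a message $w_\ell$, uniform on a finite set and independent of the other messages, and maps it to a codeword $\xb_\ell$. Relay $m$ is assigned a function $u_m$ of the message tuple $w=(w_\ell)$ and has a decoder $\Dm_m$. The functions are arbitrary, except that together they must determine $w$. The \textit{rate} of the code is $H(w)/(nL)$. Its \textit{probability of error} is the probability that $\Dm_m(\yb_m)\ne u_m$ for some $m$.
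\end{definition}

\begin{definition}[Computation Capacity]
The \textit{computation capacity} per transmitter, $\Cc$, is the supremum of the limiting rates of sequences of computation codes with $n\to\infty$ and vanishing probability of error. Encoders, functions and decoders may depend on all the channel coefficients.
\end{definition}

\begin{remark}
This definition includes the full-rank systems of linear equations in \cite{ng}, with unequal rates, successive cancellation and superposition. It also includes the interference channel, where $u_m=w_m$, and the X channel, where $u_m$ consists of one part of each message.
\end{remark}

\subsection{Complex-Valued Channels}

\begin{definition}[Frequency Bands]
In the complex-valued model, there are $D\ge1$ bands, each used $n'$ times, and a block is identified with a vector in $\Rbb^n$ for $n=2Dn'$. The channel is (\ref{e:channel}), where the orthogonal matrix $\Ob_{m\ell}$ rotates every symbol of band $d$ by a phase $\theta_{m\ell d}$. The phases are independent and uniform. They are drawn once and revealed to everyone before the code is designed.
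\end{definition}

Here $\Cc$ is a function of the phases, and we study its mean. The case $D=1$ is a static narrowband channel. Some assumption on the phases is necessary: if all cross gains are real and all direct gains are imaginary, then real inputs avoid interference altogether.

\section{Main Results}

Our main result is that the computation capacity stays bounded until the power reaches about $N^\alpha$. This is the power at which the longest link reaches the noise level.

\begin{theorem}\label{t:real}
For every $\delta\in(0,1]$, there is a constant $c=c(\alpha,\kappa,\delta)$ such that, for all $N$ and $P$ and every real-valued network satisfying (\ref{e:gains}),
\begin{align*}
\Cc\le c+\frac12\log\left(1+\frac{P}{N^{\alpha-\delta}}\right).
\end{align*}
\end{theorem}

\begin{theorem}\label{t:complex}
For every $\delta\in(0,1]$, there is a constant $c=c(\alpha,\kappa,\delta)$ such that, for all $N$, $P$ and $D$ and every complex-valued network satisfying (\ref{e:gains}),
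\begin{align*}
\Ebb[\Cc]\le c\log\log(16D)+\frac12\log\left(1+\frac{P}{N^{\alpha-\delta}}\right).
\end{align*}
\end{theorem}

Both theorems are proved in Section \ref{s:upper}. The matching lower bounds, proved in Section \ref{s:ach}, use known schemes.

\begin{theorem}\label{t:ach}
There is a constant $c'=c'(\alpha,\kappa)>0$ such that $\Cc\ge c'\min\{P,1\}$ in the real-valued model and
$\Ebb[\Cc]\ge c'\min\{\log(1+P),\log\log(16D)\}$ in the complex-valued model.
\end{theorem}

Each relay receives power at most $\zeta P$, so $\Cc\le\frac12\log(1+\zeta P)$ as well. Combining these bounds determines the order of the computation capacity.

\begin{corollary}\label{c:order}
If $P\le N^{\alpha-\delta}$, then, with implied constants depending only on $(\alpha,\kappa,\delta)$,
\begin{align*}
\Cc&=\Theta\big(\min\{P,1\}\big) &&\text{(real-valued model)},\\
\Ebb[\Cc]&=\Theta\big(\min\{\log(1+P),\ \log\log(16D)\}\big) &&\text{(complex-valued model)}.
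\end{align*}
\end{corollary}

In particular, to keep a fixed fraction of $\frac12\log P$ in a large network, any code needs a number of bands that is exponential in a power of $P$.

Theorem \ref{t:real} has no exceptional set of gains. It applies even when all gains are integer multiples of one number, the case for which lattice codes were designed. That case also shows that the exponent $\alpha$ cannot be increased.

\begin{example}\label{ex:sharp}
Let $|a_{m\ell}|=\lfloor(N/(1+|m-\ell|))^{\alpha/2}\rfloor$ and $\Hb_{m\ell}=N^{-\alpha/2}a_{m\ell}\Ib$. These gains satisfy (\ref{e:gains}) with $\kappa=4$. Choose the signs of the diagonal entries one at a time so that every leading principal minor of $(a_{m\ell})$ is nonzero. Let relay $m$ scale its observation by $N^{\alpha/2}$ and decode the equation with coefficients $(a_{m\ell})_\ell$. By \cite[Theorems 1 and 11]{ng},
\begin{align*}
\Cc\ge\frac12\log\frac{P}{N^\alpha}.
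\end{align*}
\end{example}

\begin{remark}
Our proof gives large values for the constant $c$. The theorems describe how the capacity depends on $P$, $N$ and $D$. They do not rule out useful constant-factor gains from structured codes.
\end{remark}

\section{Weak Signals as Noise}\label{s:weak}

This section develops the inequalities behind one step of the avalanche. All of them are uniform in the dimension $n$.

\subsection{Definitions and Standard Facts}

We write $\zb_\Sigma$ for a zero-mean Gaussian vector with covariance $\Sigma$, independent of everything else. We write $\Cov(\xb|T)$ for the covariance matrix of $\xb-\Ebb[\xb|T]$, and $\Jb(\bb|F)$ for the Fisher information matrix of the conditional law of $\bb$, averaged over $F$. Vectors called $\xb$ or $\vb$ take finitely many values. Differential entropy and Fisher information are applied only to such a vector plus independent nondegenerate Gaussian noise, so they are finite.

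We use three standard facts.
\begin{itemize}
\item Adding a conditionally independent vector does not increase $\Jb$ in the positive semidefinite order \cite{zamir}.
\item De Bruijn's identity states that $\frac{d}{d\omega}h(\bb+\zb_{\omega\Ib}|F)=\frac12\tr\Jb(\bb+\zb_{\omega\Ib}|F)$.
\item For positive definite $\Qb$ \cite{gsv,pv},
\begin{align}
\nabla_{\Qb}\,I(\xb;\xb+\zb_{\Qb^{-1}}|T)=\tfrac12\Cov(\xb\,|\,T,\xb+\zb_{\Qb^{-1}}). \label{e:immse}
\end{align}
\end{itemize}

\begin{definition}[Roughness]
The \textit{roughness} of $\bb$ at resolution $\Sigma$, given $F$, is
\begin{align*}
\rho_\Sigma(\bb|F)=h(\bb+\zb_\Sigma|F)-h(\bb|F)=I(\zb_\Sigma;\bb+\zb_\Sigma|F).
\end{align*}
\end{definition}

A vector of small roughness hides other signals almost as well as $\zb_\Sigma$ does.

\begin{lemma}\label{l:rough}
(a) Adding to $\bb$ a vector that is conditionally independent of it given $F$ does not increase $\rho_\Sigma(\bb|F)$.

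(b) If $(\vb,T)$ is independent of $(\bb,F)$, $\Sigma\succ0$ and $\Cov(\vb|T)\preceq S\Sigma$, then
\begin{align*}
I(\vb;\vb+\bb|T,F)\le\rho_\Sigma(\bb|F)+\frac n2\log(1+S).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Part (a) is the data processing inequality. In (b), the left side is at most
\begin{align*}
h(\vb+\bb+\zb_\Sigma|T,F)-h(\bb|F)=\rho_\Sigma(\bb|F)+I(\vb;\vb+\bb+\zb_\Sigma|T,F).
\end{align*}
The last term is at most $I(\vb;\vb+\zb_\Sigma|T)\le\frac n2\log(1+S)$.
\end{IEEEproof}

\begin{definition}[Residual and Refinement]
For a signal $\xb$ with side information $T$, let $\ab_s=\xb+\zb_{\Ib/s}$. The \textit{residual matrix} is
\begin{align*}
\Mb(\xb|T)=\int_1^2\Cov(\xb|T,\ab_s)\,ds .
\end{align*}
The \textit{refinement} of $T$ is $T^+=(T,\tau,\ab_\tau)$, where $\tau$ is independent and uniform on $[\frac12,1]$.
\end{definition}

Since $\Cov(\xb|T,\ab_s)\preceq\Ib/s$, we have $0\preceq\Mb(\xb|T)\preceq\Ib$ and $\Cov(\xb|T^+)\preceq2\Ib$. The residual matrix records the directions in which $\xb$ is still random at unit resolution. The next lemma controls the effect of a little extra side information.

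\begin{lemma}\label{l:side}
Let $U$ be jointly distributed with $(\xb,T)$, and let $\varphi(s)=I(\xb;U|T,\ab_s)$. Then
\begin{align}
-2\varphi'(s)=\tr\Cov(\xb|T,\ab_s)-\tr\Cov(\xb|T,U,\ab_s)\ge0. \label{e:phi}
\end{align}
Moreover:

(a) $\Mb(\xb|T)-\Mb(\xb|T,U)$ is positive semidefinite and has trace at most $2\varphi(\frac12)$.

(b) For every $s>0$, $I(U;\xb+\zb_{\Ib/s}|T^+)\le2s\,\varphi(\frac12)$.
\end{lemma}
\begin{IEEEproof}
By the chain rule, $\varphi(s)=I(\xb;U|T)+I(\xb;\ab_s|T,U)-I(\xb;\ab_s|T)$. Hence (\ref{e:phi}) follows from (\ref{e:immse}). Conditioning reduces the error covariance, and integrating (\ref{e:phi}) over $[1,2]$ gives (a).

The precisions of independent Gaussian observations add. The left side of (b) therefore equals
\begin{align*}
2\int_{1/2}^1\big(\varphi(\tau)-\varphi(\tau+s)\big)d\tau
=2\int_{1/2}^{1/2+s}\varphi-2\int_1^{1+s}\varphi\le2s\,\varphi(\tfrac12).
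\end{align*}
\end{IEEEproof}

\subsection{One Weak Signal}

The next lemma is the key inequality. If a weak signal adds little entropy to a background, then the background has little Fisher information in the directions where that signal is random.

\begin{lemma}\label{l:one}
Let $(\xb,T)$, $(\vb,F)$, $\zb$ and $\qb$ be independent. Assume that $\qb\sim\mathcal N(\mathbf 0,\Ib)$, that $\|\Hb\|^2\le g<\omega$, and that $\zb\sim\mathcal N(\mathbf 0,\Sigma)$ with $\Sigma\succeq(\omega-g)\Ib$. Put
\begin{align*}
\yb=\Hb\xb+\vb+\zb,\qquad\Mb=\Mb(\xb|T),\qquad\Jb=\Jb(\vb+\zb-\Hb\qb\,|F).
\end{align*}
Then
\begin{align*}
\tr\big(\Jb\,\Hb\Mb^2\Hb^T\big)\le4\,I(\xb;\yb\,|\,T,F,\xb+\qb)+2n\,(g/\omega)^2 .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $d$ be the mutual information on the right, and let $\|\cdot\|_2$ be the $L^2$ norm of a random vector. Define
\begin{align*}
\tilde\yb=\yb-\Hb(\xb+\qb)=\vb+\zb-\Hb\qb,\qquad \fb=\Mb\,\Ebb[\qb|\tilde\yb,F].
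\end{align*}
Gaussian integration by parts gives $\Ebb[\qb|\tilde\yb,F]=\Hb^T\nabla\log p(\tilde\yb|F)$. Therefore
\begin{align}
\Ebb[\fb\qb^T]=\Mb\Hb^T\Jb\Hb,\qquad\|\fb\|_2^2=\tr(\Jb\Hb\Mb^2\Hb^T). \label{e:f}
\end{align}
For $s\in[1,2]$, split $\qb=\qb_s+\qb_s'$ into independent Gaussian vectors, where $\qb_s$ has covariance $\Ib/s$. Put $\ab_s=\xb+\qb_s$ and $\eb_s=\xb-\Ebb[\xb|T,\ab_s]$. We estimate $\Ebb\langle\eb_s,\fb\rangle$ in two ways.

\textit{By information.} The vector $\fb$ is a function of $(\yb,F,\ab_s,\qb_s')$, and $\qb'_s$ is independent of $(\xb,T,\ab_s,\yb,F)$. Apply Lemma \ref{l:side} with $U=(\yb,F)$, for which $\varphi(1)=d$. By (\ref{e:phi}),
\begin{align*}
|\Ebb\langle\eb_s,\fb\rangle|\le\big\|\Ebb[\eb_s|T,\ab_s,\yb,F]\big\|_2\|\fb\|_2=\sqrt{-2\varphi'(s)}\,\|\fb\|_2 .
\end{align*}
The Cauchy--Schwarz inequality then gives
\begin{align}
\int_1^2|\Ebb\langle\eb_s,\fb\rangle|\,ds\le\sqrt{2d}\,\|\fb\|_2. \label{e:way1}
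\end{align}

\textit{By Hermite expansion.} The vectors $\eb_s$ and $\fb$ are conditionally independent given $\qb$. Hence $\Ebb\langle\eb_s,\fb\rangle$ is the inner product of $\Ebb[\eb_s|\qb]$ and $\Ebb[\fb|\qb]$, and we expand both in Hermite polynomials of $\qb$.

Degree zero contributes nothing, since $\Ebb\eb_s=\mathbf 0$. For degree one, $\eb_s$ is orthogonal to $\ab_s$ and to $\qb_s'$, so
\begin{align*}
\Ebb[\eb_s\qb^T]=\Ebb[\eb_s(\ab_s-\xb)^T]=-\Cov(\xb|T,\ab_s).
\end{align*}
By (\ref{e:f}), degree one contributes $-\tr\big(\Cov(\xb|T,\ab_s)\Hb^T\Jb\Hb\Mb\big)$. The integral of this over $s\in[1,2]$ is $-\|\fb\|_2^2$.

For the higher degrees, averaging $\fb$ over $(\vb,F)$ gives a function of the Gaussian vector $\zb-\Hb\qb$ of norm at most $\|\fb\|_2$. The conditional expectation of this function given $\qb$ is $\Ebb[\fb|\qb]$. The squared canonical correlations of $\qb$ and $\zb-\Hb\qb$ are the eigenvalues of $\Hb^T(\Sigma+\Hb\Hb^T)^{-1}\Hb$, which are at most $g/\omega$. By Mehler's formula in canonical coordinates, the conditional expectation maps degree $j$ to degree $j$ with norm at most $(g/\omega)^{j/2}$. Since $\|\eb_s\|_2^2\le n$, degrees two and higher contribute at most $(g/\omega)\sqrt n\,\|\fb\|_2$ in absolute value.

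Comparing with (\ref{e:way1}) gives $\|\fb\|_2\le\sqrt{2d}+(g/\omega)\sqrt n$. Square this and use (\ref{e:f}).
\end{IEEEproof}

\subsection{Many Weak Signals}

Together, $K$ weak signals can add only $O(n\log K)$ to the entropy. Most of them therefore add very little, and Lemma \ref{l:one} makes their sum smooth. The hypothesis below asks the signals to cover all directions, except those where the existing noise $\Delta$ is already large and a few others described by $\Eb$.

\begin{lemma}\label{l:many}
Let $(\xb_\ell,T_\ell)$, $\ell\in\Wm$, be at most $K$ independent pairs, and let $\vb=\sum_{\ell\in\Wm}\Hb_\ell\xb_\ell$ with $\|\Hb_\ell\|^2\le g$. Let $\Delta\succeq\omega_0\Ib$ with $\omega_0\ge2g>0$. Suppose that, for some $\sigma>0$ and $\Eb\succeq0$,
\begin{align}
\sum_{\ell\in\Wm}\Hb_\ell\,\Mb(\xb_\ell|T_\ell)^2\,\Hb_\ell^T\succeq\sigma(\Ib-4\Delta-\Eb). \label{e:cover}
\end{align}
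Then, for every $\omega\ge0$,
\begin{align*}
\frac1n\rho_{\omega\Ib}(\vb+\zb_\Delta|T^+_\Wm)\le2\omega+\frac{\tr\Eb}{2n}\log\Big(1+\frac\omega{\omega_0}\Big)+\frac{\omega\log(1+2K)}{\sigma}+\frac{Kg^2}{\sigma\omega_0}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $\Jb_\omega=\Jb(\vb+\zb_{\Delta+\omega\Ib}|T_\Wm^+)$. Let $\zb$ be Gaussian with covariance $\Delta+(\omega-g)\Ib$, which is at least $(\omega_0+\omega-g)\Ib\succeq g\Ib$. Number the signals $1,2,\dots$, and let $\vb_\ell=\sum_{j\le\ell}\Hb_j\xb_j$. Telescoping the entropies and using $\Cov(\vb|T_\Wm^+)\preceq2Kg\Ib$ gives
\begin{align}
\sum_\ell I(\xb_\ell;\vb_\ell+\zb\,|\,T_1^+,\dots,T_\ell^+)=h(\vb+\zb|T^+_\Wm)-h(\zb)\le\frac n2\log(1+2K). \label{e:tele}
\end{align}

Apply Lemma \ref{l:one} to $(\xb_\ell,T_\ell)$, with background $\vb_{\ell-1}$, with $F=(T_1^+,\dots,T^+_{\ell-1})$, and with $\omega_0+\omega$ in place of $\omega$. The mutual information in that lemma is at most the $\ell$th term of (\ref{e:tele}), because $T_\ell^+$ is a degraded version of $(T_\ell,\xb_\ell+\qb)$. The Fisher information in that lemma is at least $\Jb_\omega$. Indeed, $\vb+\zb_{\Delta+\omega\Ib}$ is obtained from $\vb_{\ell-1}+\zb-\Hb_\ell\qb$ by adding the remaining signals and Gaussian noise of covariance $g\Ib-\Hb_\ell\Hb_\ell^T$.

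Summing over $\ell$ and using (\ref{e:cover}),
\begin{align*}
\sigma\tr\big(\Jb_\omega(\Ib-4\Delta-\Eb)\big)\le2n\log(1+2K)+\frac{2nKg^2}{(\omega_0+\omega)^2}.
\end{align*}
Since $\Jb_\omega\preceq(\Delta+\omega\Ib)^{-1}$, we have $\tr(\Jb_\omega\Delta)\le n$ and $\tr(\Jb_\omega\Eb)\le\tr\Eb/(\omega_0+\omega)$. Thus
\begin{align*}
\tr\Jb_\omega\le4n+\frac{\tr\Eb}{\omega_0+\omega}+\frac{2n}\sigma\left(\log(1+2K)+\frac{Kg^2}{(\omega_0+\omega)^2}\right).
\end{align*}
Integrating from $0$ to $\omega$ with de Bruijn's identity completes the proof.
\end{IEEEproof}

\subsection{Choosing the Resolution}

A given code need not satisfy (\ref{e:cover}). We now find coordinates in which its residual matrices are nearly isotropic on average. The change of coordinates must commute with the channel.

Let $\Am$ be the algebra of real $n\times n$ matrices that commute with every possible value of $\Ob_{m\ell}$. Let $\Pi(\Ab)=\Ebb[\Ob\Ab\Ob^T]$, where $\Ob$ has independent uniform phases. In the real-valued model, $\Am$ contains all matrices and $\Pi$ is the identity. In both models, $\Pi$ is the orthogonal projection onto $\Am$, and it preserves the order $\preceq$.

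\begin{lemma}\label{l:balance}
Let $\Delta\in\Am$ be positive definite, and let $S\ge1$ and $t\ge2$. Suppose that $\Cov(\xb_\ell|T_\ell)\preceq S\Delta$ for $\ell=1,\dots,K$. Then there is a matrix $\Gamma\in\Am$ with $\Delta\preceq\Gamma\preceq2tS\Delta$ such that
\begin{align}
\frac1K\sum_\ell I(\xb_\ell;\xb_\ell+\zb_\Gamma|T_\ell)&\le\frac nt\big(1+\log(tS)\big), \label{e:cost}\\
\Pi\Big(\frac1K\sum_\ell\Mb(\Gamma^{-1/2}\xb_\ell|T_\ell)^2\Big)&\succeq\frac1{t^2}\big(\Ib-2\,\Gamma^{-1/2}\Delta\Gamma^{-1/2}\big). \label{e:iso}
\end{align}
\end{lemma}
\begin{IEEEproof}
For positive definite $\Qb\in\Am$, let $\bar I(\Qb)$ be the average of $I(\xb_\ell;\xb_\ell+\zb_{\Qb^{-1}}|T_\ell)$ over $\ell$, and put
\begin{align*}
\Phi(\Qb)=\int_1^2\bar I(s\Qb)\frac{ds}s+\frac1{2t}\big(\tr(\Qb\Delta)-\log\det(\Qb\Delta)-n\big).
\end{align*}
Both terms are nonnegative. The second tends to infinity if an eigenvalue of $\Qb$ tends to zero or infinity. So $\Phi$ has a minimizer, which we call $\Gamma^{-1}$. By (\ref{e:immse}), the first-order condition is
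\begin{align}
\Pi\Big(\frac1K\sum_\ell\int_1^2\Cov(\xb_\ell|T_\ell,\xb_\ell+\zb_{\Gamma/s})\,ds\Big)=\frac1t(\Gamma-\Delta). \label{e:foc}
\end{align}
The left side lies between $0$ and $S\Delta$, so $\Delta\preceq\Gamma\preceq(1+tS)\Delta$.

Let $\Mb_\ell=\Mb(\Gamma^{-1/2}\xb_\ell|T_\ell)$, and let $\Ab=\Ob\Mb_\ell\Ob^T$ with $\ell$ and $\Ob$ independent and uniform. Multiplying (\ref{e:foc}) by $\Gamma^{-1/2}$ on both sides gives $\Ebb\Ab=(\Ib-\Gamma^{-1/2}\Delta\Gamma^{-1/2})/t$. Now (\ref{e:iso}) follows from $\Ebb[\Ab^2]\succeq(\Ebb\Ab)^2$.

Finally, let $\Qb_0=(tS\Delta)^{-1}$. Then $\bar I(s\Qb_0)\le sn/(2t)$, and so
\begin{align*}
\bar I(\Gamma^{-1})\log2\le\Phi(\Gamma^{-1})\le\Phi(\Qb_0)\le\frac n{2t}\big(1+\log(tS)\big).
\end{align*}
This gives (\ref{e:cost}) because $2\log2>1$.
\end{IEEEproof}

\section{Upper Bound}\label{s:upper}

We now prove Theorems \ref{t:real} and \ref{t:complex} together, with $D=1$ in the real-valued model. The argument has three parts:
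\begin{enumerate}
\item We divide the network into nested squares. At each scale, a genie reveals a noisy copy of every codeword, at the resolution given by Lemma \ref{l:balance}.
\item For each relay, we pass from a square to the next smaller one, turning the transmitters in between into noise.
\item Once the square is small, the relay's function has little entropy left.
\end{enumerate}

Fix the channel and a sequence of codes with convergent rate and vanishing probability of error. In this section, $o(1)$ is a quantity bounded by the probability of error times a factor that does not depend on $n$. Since $u_m$ takes $e^{O(n)}$ values, Fano's inequality turns an error probability $o(1)$ into a conditional entropy $o(n)$. The letter $c$ denotes constants that depend only on $(\alpha,\kappa,\delta)$.

\subsection{Scales and Side Information}

Set
\begin{align*}
\mu=\frac\delta2,\qquad\beta=\alpha-\mu,\qquad k=\Big\lceil\frac6\mu\Big\rceil,\qquad\nu=(k+1)\alpha,\qquad\eta=\frac{\mu}{4\nu+8}.
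\end{align*}
Let $r_0$ be the smallest power of two that is at least $N$. Enlarge the grid to side $r_0$ by adding silent transmitters and idle relays, with gains satisfying (\ref{e:gains}) and, in the complex-valued model, independent phases. The enlarged grid has at most $4L$ sites.

Given $r_i$, let $t_i$ be the largest power of two not exceeding $r_i^\eta$, and put
\begin{align*}
r_{i+1}=r_i/t_i^k,\qquad\epsilon_i=r_i^{-\mu/2}.
\end{align*}
The choice of $\eta$ ensures that
\begin{align}
t_i^{2\nu+4}\,\epsilon_i\le1. \label{e:slack}
\end{align}
We stop at the first index $i_*$ with $r_{i_*}<r_*$, where $r_*=c_*\log(16D)$. The constant $c_*=c_*(\alpha,\kappa,\delta)$ is taken large enough that $t_i\ge2$ for $i<i_*$, and large enough for Lemmas \ref{l:phases} and \ref{l:step} below. The $r_i$ are distinct powers of two and $t_i>r_i^\eta/2$, so
\begin{align}
\sum_{i<i_*}\frac{\log(2r_i)}{t_i}\le c. \label{e:summable}
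\end{align}

At stage $i$, the grid is partitioned into aligned squares of side $r_i$. We attach a positive definite matrix $\Delta_\Qm\in\Am$ to each such square $\Qm$. We also attach side information $T_\ell^{(i)}$ to each transmitter, generated from $\xb_\ell$ with independent randomness. These will satisfy
\begin{align}
\Cov\big(\xb_\ell\big|T^{(i)}_\ell\big)\preceq r_i^\beta\Delta_\Qm\qquad\text{for }\ell\in\Qm. \label{e:power}
\end{align}

At stage $0$, take $\Delta_\Qm=\epsilon_0\Ib$ and $T_\ell^{(0)}=\xb_\ell+\zb_{r_0^\beta\epsilon_0\Ib}$. For a square $\Qm$ of stage $i<i_*$, let $\Gamma_\Qm$ be given by Lemma \ref{l:balance} for the transmitters in $\Qm$, with $S=r_i^\beta$ and $t=t_i$. Let $T_\ell^{(i+1)}$ be the refinement of $T^{(i)}_\ell$ for the signal $\Gamma_\Qm^{-1/2}\xb_\ell$. For each square $\Qm'\subset\Qm$ of stage $i+1$, put
\begin{align}
\Delta_{\Qm'}=2r_{i+1}^{-\beta}\Gamma_\Qm. \label{e:newdelta}
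\end{align}
Then (\ref{e:power}) holds at stage $i+1$.

Let $T$ denote all the side information at stage $i_*$. We have $r_0^\beta\epsilon_0\ge N^{\alpha-\delta}$. Each refinement is a degraded version of the observation in (\ref{e:cost}). By the chain rule and (\ref{e:summable}),
\begin{align}
\frac{I(w;T)}{nL}\le\frac12\log\left(1+\frac P{N^{\alpha-\delta}}\right)+c. \label{e:genie}
\end{align}

\begin{definition}[Regular Relay]
Let $i<i_*$, and let $\Qm\supset\Qm'$ be the squares of stages $i$ and $i+1$ that contain $m$. With $\Mb_\ell=\Mb(\Gamma_\Qm^{-1/2}\xb_\ell|T_\ell^{(i)})$, put
\begin{align*}
\Xi_m=\frac1{r_i^2}\sum_{\ell\in\Qm}\big(\Ob_{m\ell}\Mb_\ell^2\Ob_{m\ell}^T-\Pi(\Mb_\ell^2)\big).
\end{align*}
Relay $m$ is \textit{regular} at stage $i$ if its distance from $\Qm\setminus\Qm'$ is at least $r_{i+1}/t_i$ and $\|\Xi_m\|_F\le\epsilon_i\sqrt n$.
\end{definition}

In the real-valued model $\Xi_m=0$, so only the distance condition matters.

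\begin{lemma}\label{l:phases}
For $i<i_*$, the number of relays that are not regular at stage $i$ is at most a quantity $B_i$ that depends on the channel but not on the code or on $n$. It satisfies $\Ebb B_i\le24L/t_i$, and it is deterministic in the real-valued model.
\end{lemma}

The proof is in the Appendix.

\subsection{Passing to a Smaller Square}

\begin{definition}[Isolation]
Let $\Qm$ be the square of stage $i$ that contains relay $m$. The \textit{background} is $\bb=\yb_m-\sum_{\ell\in\Qm}\Hb_{m\ell}\xb_\ell$. A random variable $F$ \textit{isolates} $\Qm$ for relay $m$ if:
\begin{itemize}
\item[(I1)] $F$ is generated from the codewords and side information of transmitters outside $\Qm$, together with independent randomness;
\item[(I2)] $u_m$ can be estimated from $(\xb_\Qm,F)$ with error probability $o(1)$;
\item[(I3)] $\rho_{\Delta_\Qm}(\bb|F)\le n\epsilon_i$.
\end{itemize}
\end{definition}

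Given such an $F$, the background no longer affects the function, and it hides signals as Gaussian noise of covariance $\Delta_\Qm$ would. A constant $F$ isolates the square of stage $0$. There $\bb=\zb_m$, so (I3) is immediate, and (I2) follows by simulating the channel and the decoder.

\begin{lemma}\label{l:step}
Let relay $m$ be regular at stage $i<i_*$, with squares $\Qm\supset\Qm'$ and backgrounds $\bb$ and $\bb'$. Put $\Wm=\Qm\setminus\Qm'$. If $F$ isolates $\Qm$, then there are random vectors $\pb_\ell$, $\ell\in\Wm$, such that $F'=(F,T_\Wm^{(i+1)},\pb_\Wm)$ isolates $\Qm'$ and
\begin{align}
I\big(\bb';\pb_\Wm\,\big|\,F,T_\Wm^{(i+1)}\big)\le cn\,\frac{\log r_i}{t_i}. \label{e:leak}
\end{align}
\end{lemma}
\begin{IEEEproof}
We drop the index $i$ from $r$, $t$ and $\epsilon$. We write $T_\ell$ and $T_\ell^+$ for the side information at stages $i$ and $i+1$, and $\Hb_\ell$ and $\Ob_\ell$ for $\Hb_{m\ell}$ and $\Ob_{m\ell}$. Let $K=r^2$ and $\vb=\sum_{\ell\in\Wm}\Hb_\ell\xb_\ell$, so that $\bb'=\bb+\vb$.

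Given $F$, draw independent samples $\bb^{(\ell)}$, $\ell\in\Wm$, from the conditional law of $\bb$. Define
\begin{align*}
\pb_\ell=\Hb_\ell\xb_\ell+\bb^{(\ell)}.
\end{align*}
Thus $\pb_\ell$ shows codeword $\ell$ through a fresh copy of the true background. Property (I1) holds for $F'$. Given $F$, the vector $\bb$, the triples $(\xb_\ell,T_\ell^+,\pb_\ell)$ for $\ell\in\Wm$, and the codewords in $\Qm'$ are mutually independent. In particular, given $F'$, the vector $\bb$ is independent of $\vb$ and has the same law as it has given $F$.

\textit{Step 1: The function no longer depends on $\xb_\Wm$.}
Let $\phi(\xb_\Qm,F)$ be the estimate in (I2). Let $p=o(1)$ be the probability that it differs from $\Dm_m(\yb_m)$. The triple $(\xb_\Qm,F,\bb^{(\ell)})$ has the same law as $(\xb_\Qm,F,\bb)$. Hence, for each $\ell\in\Wm$, with probability $1-p$,
\begin{align}
\phi(\xb_\Qm,F)=\Dm_m\Big(\pb_\ell+\sum_{j\in\Qm\setminus\{\ell\}}\Hb_j\xb_j\Big). \label{e:hybrid}
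\end{align}

Now replace the codewords $\xb_\ell$, $\ell\in\Wm$, one at a time by fresh samples from their conditional laws given $F'$. The codewords in $\Qm$ are independent given $F'$, so each intermediate tuple has the same joint law with $F'$ as the original one. Replacing $\xb_\ell$ does not change the right side of (\ref{e:hybrid}). It therefore changes $\phi$ with probability at most $2p$.

After all the replacements, we have a randomized estimate of $u_m$ from $(\xb_{\Qm'},F')$ with error probability at most $2Kp+o(1)=o(1)$. This proves (I2) for $F'$.

\textit{Step 2: Each $\pb_\ell$ reveals little.}
For the rest of the proof, multiply all vectors by $\Gamma_\Qm^{-1/2}$. This matrix commutes with every $\Hb_\ell$, and the change preserves mutual information. The matrix $\Gamma_\Qm$ becomes $\Ib$, and $\Delta_\Qm$ becomes a matrix $\Delta\succeq\omega_0\Ib$, where $\omega_0=1/(2tr^\beta)$.

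By (\ref{e:gains}) and regularity, every $\ell\in\Wm$ satisfies
\begin{align*}
\kappa^{-1}r^{-\alpha}\le g_{m\ell}\le g,\qquad\text{where }g=t^\nu r^{-\alpha}.
\end{align*}
By (\ref{e:slack}), $g/\omega_0=2t^{\nu+1}\epsilon^2\le\epsilon\le\frac12$.

Let $\varphi_\ell(s)=I(\xb_\ell;\pb_\ell|T_\ell,F,\xb_\ell+\zb_{\Ib/s})$. At $s=\frac12$, the error covariance of $\Hb_\ell\xb_\ell$ is at most $2g\Ib\preceq2\epsilon\Delta$. By Lemma \ref{l:rough}(b) and (I3),
\begin{align}
\varphi_\ell(\tfrac12)\le n\epsilon+\frac n2\log(1+2\epsilon)\le2n\epsilon. \label{e:probe}
\end{align}

\textit{Step 3: The signals still cover almost all directions.}
Let $\Mb_\ell=\Mb(\xb_\ell|T_\ell)$. For each value of $F$, let $\tilde\Mb_\ell=\Mb(\xb_\ell|T_\ell,\pb_\ell)$, computed under the conditional law given that value. Both matrices have norm at most one. By Lemma \ref{l:side}(a) and (\ref{e:probe}),
\begin{align*}
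\Ebb\|\Mb_\ell^2-\tilde\Mb_\ell^2\|_1\le2\,\Ebb\tr(\Mb_\ell-\tilde\Mb_\ell)\le8n\epsilon ,
\end{align*}
where the expectation is over $F$. Put $\Xi'=\frac1K\sum_{\ell\in\Wm}\Ob_\ell(\Mb_\ell^2-\tilde\Mb_\ell^2)\Ob_\ell^T$. Then
\begin{align*}
\frac1K\sum_{\ell\in\Wm}\Ob_\ell\tilde\Mb_\ell^2\Ob_\ell^T
=\Pi\Big(\frac1K\sum_{\ell\in\Qm}\Mb_\ell^2\Big)-\frac1K\sum_{\ell\in\Qm'}\Ob_\ell\Mb_\ell^2\Ob_\ell^T+\Xi_m-\Xi'.
\end{align*}
The first term on the right is at least $t^{-2}(\Ib-2\Delta)$ by (\ref{e:iso}). The normalized sum over $\Qm'$ is at most $t^{-2k}\Ib\preceq\frac12t^{-2}\Ib$. Therefore (\ref{e:cover}) holds for the matrices $\tilde\Mb_\ell$ with
\begin{align*}
\sigma=\frac{r^{2-\alpha}}{2\kappa t^2},\qquad\Eb=2t^2\big(|\Xi_m|+|\Xi'|\big),
\end{align*}
where $|\cdot|$ is the matrix absolute value. Regularity gives $\|\Xi_m\|_1\le n\epsilon$, so $\Ebb\tr\Eb\le18t^2n\epsilon$.

\textit{Step 4: The new background is smooth.}
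Condition on $F$, apply Lemma \ref{l:many} with side information $(T_\ell,\pb_\ell)$, and average over $F$. The last term in that lemma is $4\kappa t^{2\nu+3}\epsilon^2\le2\kappa\epsilon$ by (\ref{e:slack}). For $0\le\omega\le1$ we obtain
\begin{align*}
\rho_{\omega\Ib}(\vb+\zb_\Delta|F')\le cnt^2\big(\epsilon+r^{\alpha-2}\omega\big)\log r .
\end{align*}
By Lemma \ref{l:rough}(a), used twice, and (I3),
\begin{align}
\rho_{\omega\Ib}(\bb'|F')&\le h(\bb'+\zb_{\Delta+\omega\Ib}|F')-h(\bb'|F')\nonumber\\
&=\rho_\Delta(\bb+\vb|F')+\rho_{\omega\Ib}(\bb+\vb+\zb_\Delta|F')\nonumber\\
&\le\rho_\Delta(\bb|F)+\rho_{\omega\Ib}(\vb+\zb_\Delta|F')\nonumber\\
&\le cnt^2\big(\epsilon+r^{\alpha-2}\omega\big)\log r. \label{e:smooth}
\end{align}

By (\ref{e:newdelta}), $\Delta_{\Qm'}=\omega_1\Ib$ in the present coordinates, where $\omega_1=2t^{k\beta}r^{-\beta}\le1$. By (\ref{e:slack}), $t^{k\beta}\le r^{\mu/2}$, so $r^{\alpha-2}\omega_1\le2r^{3\mu/2-2}\le2\epsilon$. Hence
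\begin{align*}
\rho_{\omega_1\Ib}(\bb'|F')\le cnt^2\epsilon\log r\le nt^3\epsilon\le nt^{k\mu/2}\epsilon=n\epsilon_{i+1}.
\end{align*}
The second inequality holds when $c_*$ is large enough, because $t>r^\eta/2$ and this $c$ does not depend on $c_*$. This proves (I3) for $F'$.

\textit{Step 5: Together, the $\pb_\ell$ reveal little about $\bb'$.}
Summing (\ref{e:probe}) over $\ell$ would be far too weak. Instead, we add noise at almost the full power of $\vb$. Let $\omega_2=r^{2-\alpha}/t^3$ and $\zb=\zb_{\omega_2\Ib}$. Adding $\zb$ does not decrease $h(\bb'|F,T_\Wm^+)$, so
\begin{align*}
I(\bb';\pb_\Wm|F,T_\Wm^+)\le I(\bb'+\zb;\pb_\Wm|F,T_\Wm^+)+\rho_{\omega_2\Ib}(\bb'|F').
\end{align*}
By (\ref{e:smooth}) and (\ref{e:slack}), the last term is at most $cn(\log r)/t$.

Expand the other term by the chain rule over the $\pb_\ell$. In the $\ell$th summand, also reveal $\bb$ and $\xb_{\Wm\setminus\{\ell\}}$. Given $(F,T_\Wm^+)$, these variables and the other $\pb_j$ are independent of $(\xb_\ell,\pb_\ell,\zb)$, so revealing them can only increase the summand. Lemma \ref{l:side}(b) and (\ref{e:probe}) then give
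\begin{align*}
I(\bb'+\zb;\pb_\Wm|F,T_\Wm^+)\le\sum_{\ell\in\Wm}I(\Hb_\ell\xb_\ell+\zb;\pb_\ell|F,T_\ell^+)
\le K\cdot\frac{2g}{\omega_2}\cdot2n\epsilon=4nt^{\nu+3}\epsilon\le\frac{4n}t .
\end{align*}
This proves (\ref{e:leak}).
\end{IEEEproof}

\subsection{Proof of Theorems \ref{t:real} and \ref{t:complex}}

Fix a relay $m$. Let $j$ be the first stage at which it is not regular, or $j=i_*$ if there is none. Let $\Qm_0\supset\dots\supset\Qm_j$ be its squares, let $\bb_0,\dots,\bb_j$ be the backgrounds, and put $\Wm_i=\Qm_i\setminus\Qm_{i+1}$. Repeated use of Lemma \ref{l:step} gives variables $F_0,\dots,F_j$ that isolate these squares.

Let $\Theta$ consist of $T_{\Wm_i}^{(i+1)}$ for $i<j$, together with $T^{(j)}_{\Qm_j}$. Then $\Theta$ is a function of $T$. Moreover, $\Theta$ and the $\pb_{\Wm_i}$ together make up $(T_{\Qm_j}^{(j)},F_j)$. By the chain rule,
\begin{align}
H(u_m|T)\le H(u_m|\Theta)=H\big(u_m\big|T_{\Qm_j}^{(j)},F_j\big)+\sum_{i<j}I\big(u_m;\pb_{\Wm_i}\big|\Theta,\pb_{\Wm_0},\dots,\pb_{\Wm_{i-1}}\big). \label{e:chain}
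\end{align}

Consider the $i$th summand. By Fano's inequality, replacing $u_m$ by $\yb_m$ costs at most $o(n)$. The observation $\yb_m$ is a function of $\bb_{i+1}$ and $\xb_{\Qm_{i+1}}$. The codewords and side information in $\Qm_{i+1}$ are independent of $(\bb_{i+1},F_{i+1})$. Hence the summand is at most
\begin{align*}
I\big(\bb_{i+1};\pb_{\Wm_i}\big|F_i,T_{\Wm_i}^{(i+1)}\big)+o(n).
\end{align*}
By (\ref{e:leak}) and (\ref{e:summable}), the sum in (\ref{e:chain}) is at most $cn+o(n)$.

For the first term, $u_m$ can be estimated reliably from $\yb_m$, and also from $(\xb_{\Qm_j},F_j)$. Fano's inequality for both estimates, followed by Lemma \ref{l:rough}(b), (I3) and (\ref{e:power}), gives
\begin{align*}
H\big(u_m\big|T_{\Qm_j}^{(j)},F_j\big)\le I\big(\xb_{\Qm_j};\yb_m\big|T_{\Qm_j}^{(j)},F_j\big)+o(n)
\le n\epsilon_j+\frac n2\log\big(1+r_j^{2+\beta}\big)+o(n).
\end{align*}
Altogether, $H(u_m|T)\le cn\log(2r_j)+o(n)$.

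The functions determine the messages, so $H(w)\le I(w;T)+\sum_mH(u_m|T)$. At most $B_i$ relays stop at stage $i<i_*$, and the others stop at a side length below $r_*$. Divide by $nL$, let $n\to\infty$, and use (\ref{e:genie}):
\begin{align*}
\Cc\le\frac12\log\left(1+\frac P{N^{\alpha-\delta}}\right)+c\log(2r_*)+\frac cL\sum_{i<i_*}B_i\log(2r_i).
\end{align*}
By Lemma \ref{l:phases} and (\ref{e:summable}), the last term has mean at most $c$. In the real-valued model it is deterministic. Finally, $\log(2r_*)\le c\log\log(16D)$. This proves both theorems. \hfill\IEEEQED

\section{Achievable Rates}\label{s:ach}

\textit{Proof of Theorem \ref{t:ach}:} We take $u_m=w_m$ and use independent Gaussian codebooks. Treating interference as noise achieves
\begin{align*}
\frac12\log\left(1+\frac{P/\kappa}{1+\zeta P}\right)\ge c'\min\{P,1\}
\end{align*}
in both models. This settles the real-valued model, and the complex-valued model for $D$ below any fixed constant.

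For large $D$, we apply ergodic alignment \cite{ergodic} within clusters. Let $q=\lfloor(\log D)^{1/5}\rfloor$. Activate the sites whose two coordinates both lie in $\{1,\dots,q\}$ modulo $2q$. At least a quarter of the sites are active. They form clusters of at most $q^2$ sites, and different clusters are more than $q$ apart.

Divide the circle into $2A$ equal arcs, where $A=\lceil4q^\alpha\rceil$. Within a cluster, label each band by the arcs that contain the phases of the cluster's internal links. There are $V\le(2A)^{q^4}$ equally likely labels, and $2V\le D$ when $D$ is large. Call two labels partners if they agree on all cross links and have opposite arcs on all direct links. Match as many bands as possible in pairs with partner labels.

The counts of two partner labels differ by at most $\sqrt{2D/V}$ in mean. The expected number of unmatched bands is therefore at most $\sqrt{DV/2}\le D/2$, and the expected number of pairs is at least $D/4$.

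Each active transmitter sends the same symbol on both bands of a pair, and its relay subtracts the two outputs. In the difference, the desired signal has power at least $P/\kappa$ and the noise has variance $2$. Interference from the same cluster has power at most $\zeta(\pi/A)^2P$. Interference from other clusters has power at most $4P\sum_{|\ell|>q}(1+|\ell|)^{-\alpha}$. These two terms total at most $c_1q^{2-\alpha}P$ for some $c_1=c_1(\alpha)$.

A transmitter's symbols on different pairs are independent, so its mutual information is at least the sum of the mutual informations of the pairs. Hence
\begin{align*}
\Ebb[\Cc]\ge\frac1{32}\log\left(1+\frac{P/\kappa}{2+c_1q^{2-\alpha}P}\right).
\end{align*}
The fraction is at least a constant times $\min\{P,q^{\alpha-2}\}$. The theorem follows because $\log(1+ax)\ge a\log(1+x)$ for $0\le a\le1$. \hfill\IEEEQED

\section{Case Study: Distributed MIMO}

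The case study in \cite{ng} has two transmitters and two relays, with a bit pipe of rate $R_0$ from each relay to one destination that wants all the messages. We now take the same architecture with $L$ transmitters and $L$ relays. This is the uplink of a cellular network with central processing \cite{ssps}. Let $C_{\text{NET}}$ be its sum capacity divided by $L$. A strategy in which the relays decode functions, and the destination recovers the messages from those functions, achieves at most $\Cc$ however large $R_0$ is.

\begin{theorem}\label{t:mimo}
Consider the complex-valued model with $D=1$, $R_0=\frac12\log(2+\zeta P)$ and $P\le N^{\alpha-\delta}$. Then
\begin{align*}
\frac12\log\frac P{2\kappa}\le\Ebb[C_{\text{NET}}]\le\frac12\log(2+\zeta P),\qquad\text{whereas}\qquad\Ebb[\Cc]\le c(\alpha,\kappa,\delta).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The bit pipes give the upper bound on $C_{\text{NET}}$, and Theorem \ref{t:complex} gives the bound on $\Cc$.

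For the lower bound, let each relay quantize its observation with a Gaussian test channel of unit noise variance. The rate $R_0$ suffices for this. If $\mathbf G$ is the $L\times L$ complex channel matrix, compress-and-forward achieves the sum rate
\begin{align*}
\frac12\log\det\Big(\Ib+\frac P2\mathbf G\mathbf G^*\Big)\ge\frac L2\log\frac P2+\log|\det\mathbf G| .
\end{align*}
The determinant is affine in the last diagonal entry, and the coefficient of that entry is the leading minor of order $L-1$. By Jensen's formula, $\Ebb\log|ae^{\mathrm i\theta}+b|\ge\log|a|$ for a uniform phase $\theta$. Induction on the order gives $\Ebb\log|\det\mathbf G|\ge\frac12\sum_m\log g_{mm}\ge-\frac L2\log\kappa$.
\end{IEEEproof}

At $P=N^{\alpha-\delta}$, compute-and-forward therefore attains only a fraction $O(1/\log L)$ of the mean capacity, and its sum rate falls short by order $L\log L$. Quantizing relays always come within $O(L)$ of the sum capacity \cite{adt,nnc}. No choice of codes and functions gives compute-and-forward the same guarantee.

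\section{Conclusions}

We have determined the order of the computation capacity of large networks with power-law path loss. Over a static channel it is bounded for every choice of real gains, and over $D$ bands with random phases it is at most of order $\log\log D$. A bounded number of interferers can be absorbed into an equation or aligned, but interferers present at every strength cannot. The question in \cite{ng} therefore has a negative answer if approximation means a bounded gap per node or a constant factor. Gaps that are allowed to grow like $L\log L$ or faster are not excluded.

Three problems remain open. The first is to find constants small enough to guide design. The second is to find the coefficient of $\log\log D$. The third concerns cooperation: our proof uses the independence of the transmitters and the fact that each relay decodes alone, and it does not show whether feedback or local cooperation can lift the ceiling.

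\appendix[Proof of Lemma \ref{l:phases}]

Fix a square $\Qm$ of stage $i$. Drop the index $i$, and let $K=r^2$. At most a fraction $4/t$ of the relays in $\Qm$ violate the distance condition. In the real-valued model we may therefore take $B_i=16L/t_i$.

In the complex-valued model, consider the following linear map on $K$-tuples of $n\times n$ matrices, with the Frobenius norm:
\begin{align*}
(\Ab_\ell)_{\ell\in\Qm}\ \longmapsto\ \Big(\frac1K\sum_{\ell\in\Qm}\big(\Ob_{m\ell}\Ab_\ell\Ob_{m\ell}^T-\Pi(\Ab_\ell)\big)\Big)_{m\in\Qm}.
\end{align*}
The phases are constant in time, so this map is an orthogonal direct sum of $(n')^2$ copies of the map for $n'=1$. Its operator norm $\lambda_\Qm$ thus depends only on the phases.

Since $\|\Mb_\ell^2\|_F^2\le n$, every code satisfies $\sum_{m\in\Qm}\|\Xi_m\|_F^2\le\lambda_\Qm^2Kn$. At most a fraction $\lambda_\Qm^2/\epsilon^2$ of the relays in $\Qm$ can then have $\|\Xi_m\|_F>\epsilon\sqrt n$. We take
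\begin{align*}
B_i=\sum_{\Qm}K\left(\frac4t+\min\Big\{1,\frac{\lambda_\Qm^2}{\epsilon^2}\Big\}\right),
\end{align*}
where the sum is over the squares of stage $i$.

To bound $\lambda_\Qm$, we use the matrix Bernstein inequality \cite[Theorem 6.1.1]{tropp}. Let $\mathbf S$ be a sum of independent zero-mean $d\times d$ matrices, each of norm at most $b$, and suppose that $\|\Ebb\,\mathbf S\mathbf S^T\|$ and $\|\Ebb\,\mathbf S^T\mathbf S\|$ are at most $v$. Then
\begin{align*}
\Pr(\|\mathbf S\|\ge x)\le2d\exp\left(-\frac{x^2/2}{v+bx/3}\right).
\end{align*}

For $n'=1$, our map has dimension $d=4D^2K$ and consists of $K^2$ independent zero-mean blocks. Each block is $1/K$ times the composition of an isometry with the projection complementary to $\Pi$. Hence we may take $b=v=1/K$. With $x=r^{-1/2}$,
\begin{align*}
\Pr\big(\lambda_\Qm\ge r^{-1/2}\big)\le8D^2r^2e^{-3r/8}\le\frac1r ,
\end{align*}
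where the last step holds for $r\ge c_*\log(16D)$ when $c_*$ is large enough. Since $\mu\le\frac12$,
\begin{align*}
\Ebb\min\{1,\lambda_\Qm^2/\epsilon^2\}\le r^{\mu-1}+r^{-1}\le2/t .
\end{align*}
The squares contain at most $4L$ sites in total, so $\Ebb B_i\le24L/t_i$. \hfill\IEEEQED

\end{document}
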